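# A short proof of the Faver–Hupkes theorem on dimer FPUT nanopterons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faver and Hupkes proved that mass and spring dimer Fermi–Pasta–Ulam–Tsingou lattices carry nanopterons whose ripple amplitude can be prescribed, down to an exponentially small size. We give a short, self-contained proof. Subtracting the two real poles of one explicit Fourier symbol turns the lattice into a KdV equation coupled to a harmonic oscillator. We solve this system by using one contraction on two complex strips. The proof also gives bounded position profiles and the leading term of the phase shift.

## 1. Introduction

### 1.1 The problem and previous results

Consider the lattice
$$m_j\ddot u_j=F_j(r_j)-F_{j-1}(r_{j-1}),\qquad r_j=u_{j+1}-u_j,\qquad j\in\mathbb Z. \tag{1}$$
Subscripts on masses, forces and wave profiles are read modulo 2. The masses are $m_1=1$ and $m_2=1/w$. The forces are real analytic, with
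$$F_1(r)=r+r^2+O(r^3),\qquad F_2(r)=\kappa r+\beta r^2+O(r^3).$$
We treat two cases together:

* the *mass dimer*: $w>1$ and $F_1=F_2$, so $\kappa=\beta=1$;
* the *spring dimer*: $w=1$, $\kappa>1$ and $\beta+\kappa^3\ne0$.

A *nanopteron* is a traveling wave made of a localized core and a small periodic ripple. Faver and Wright [7] constructed long-wave nanopterons for the mass dimer, and Faver [4] did so for the spring dimer. Their ripples are small beyond all algebraic orders, but might vanish.

The strongest result is that of Faver and Hupkes [6, Theorems 1 and 2], where the amplitude is prescribed, nonzero, and may be exponentially small. Their proof recasts (1) as an evolution equation in a Banach space, makes two reductions, and applies the infinite-dimensional theory of Lombardi's monograph [9].

Deng and Sun [3] used center manifolds and normal forms to treat the mass dimer with quadratic forces. Their position profiles are bounded, and their ripples are algebraically small. Faver [5] recently gave a direct treatment of exponentially small, phase-shifted ripples for the model equation $\varepsilon^2u''''+u''-u+u^2=0$.

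### 1.2 The theorem

Put $\nu=\kappa w>1$ and
$$c_*^2=\frac{2\nu}{1+\nu},\qquad c=(c_*^{-2}-\varepsilon^2)^{-1/2},\qquad q_*=\Big(\frac{6\nu(1+\nu)}{\nu^2-\nu+1}\Big)^{1/2},\qquad a=\frac{3c_*^2\kappa(1+\kappa)}{2(\beta+\kappa^3)}.$$
Thus $a=3w/(1+w)$ for the mass dimer and $a=3\kappa^2/(\beta+\kappa^3)$ for the spring dimer. Let
$$S(X)=\operatorname{sech}^2\frac{q_*X}2,\qquad \tau(X)=\tanh\frac{q_*X}2,\qquad \mathbf e=\binom{\kappa}{1},\qquad \Sigma=aS\,\mathbf e .$$

The function $h(k)=(k^2-\sin^2k)/k^4$ decreases from $1/3$ to $0$ on $(0,\infty)$, with $h'<0$. Indeed, $-k^5h'(k)$ vanishes at $0$ and has derivative $s(2+\cos s)-3\sin s$, where $s=2k$. This is positive for $s>0$ because
$$\frac{d}{ds}\Big(s-\frac{3\sin s}{2+\cos s}\Big)=\frac{(1-\cos s)^2}{(2+\cos s)^2}.$$
So there is a unique $\omega_*>0$ with $h(\omega_*)=\nu/(1+\nu)^2$. Since $h(\sqrt2)\ge\frac14>h(\omega_*)$, we have $\omega_*>\sqrt2$. With $\operatorname{sinc}k=(\sin k)/k$, define
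$$d_1=\frac1{1+\kappa}-\operatorname{sinc}^2\omega_*,\qquad d_2=\frac1{1+\kappa}-\frac{\operatorname{sinc}^2\omega_*}{\kappa},\qquad \theta_*=\frac{4a(\kappa d_1+\beta d_2)}{q_*\omega_*^3|h'(\omega_*)|}.$$
Here $d_2>0$ because $\operatorname{sinc}^2\omega_*<\frac12$. We will see that $d_1\ge0$.

**Theorem.** *Fix $0<q<q_*$, $A_0>0$ and $0<A_\infty<\pi\omega_*/q_*$. There are $\varepsilon_*,A_1,C>0$ such that the following holds for $0<\varepsilon<\varepsilon_*$. Write $X=\varepsilon(j-ct)$.*

**(a) Ripples.** *For $0\le\alpha\le A_1$, the lattice (1) has a solution*
$$u_j=\alpha\varepsilon^2\varphi_j(X),\qquad r_j=\alpha\varepsilon^2\tilde\varphi_j(X).$$
*The profiles $\varphi_j,\tilde\varphi_j$ are real analytic, bounded by $C$, and have a common period $2\pi/\Omega$. Moreover*
$$|\varepsilon\Omega-\omega_*|\le C\varepsilon^2,\qquad \Big|\sup_X|\tilde\varphi_j|-\Big(\frac{2d_j}{\omega_*^2|h'(\omega_*)|}\Big)^{1/2}\Big|\le C\varepsilon .$$

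**(b) Nanopterons and fronts.** *For $A_0\varepsilon e^{-A_\infty/\varepsilon}\le\alpha\le A_1$, the lattice (1) has a solution*
$$\begin{aligned}
u_j&=\varepsilon\Big[\Big(\frac{(1+\kappa)a}{q_*}+\varepsilon L\Big)\tau(X)+\varepsilon\eta_j(X)+\alpha\varepsilon\varphi_j(T(X))\Big],\\
r_j&=\varepsilon^2\big[\Sigma_j(X)+\alpha\tilde\varphi_j(T(X))+\varepsilon\tilde\eta_j(X)\big],
\end{aligned}$$
*where $T(X)=X+\varepsilon^2\theta\,\tau(X)$. The real numbers $\theta,L$ and the real analytic functions $\eta_j,\tilde\eta_j$ satisfy*
$$|\theta-\theta_*|\le C\varepsilon,\qquad |L|\le C,\qquad |\eta_j(X)|+|\tilde\eta_j(X)|\le Ce^{-q|X|}.$$

### 1.3 Comparison with the statements in [6]

We refer to the arXiv version. Part (a) gives parts (i) and (iii) of Theorems 1 and 2 there, and part (b) gives parts (ii) and (iv). The possibly growing term $\mathsf G$ of [6] is zero here. Our range for $A_\infty$ is the whole range allowed by the abstract Theorem 3 of [6], which we neither use nor reprove.

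We have corrected three misprints:

* The hypothesis $\kappa+\beta^3\neq0$ should be $\beta+\kappa^3\ne0$.
* The bound $\sup|\tilde\varphi_j|<0$ should be $\sup|\tilde\varphi_j|<\infty$.
* The extra factor $\kappa$ in the core belongs to odd $j$, as in [6, §4.2].

The theorems in [6] also assert uniform positive lower bounds for $\theta$ and for $\sup|\tilde\varphi_j|$. Our theorem gives these bounds whenever $\theta_*>0$ and $d_j>0$, respectively. This covers every mass dimer, since there $d_1=d_2>0$. For spring dimers there are two exceptions:

* $\theta_*\le0$ when $-\kappa^3<\beta\le-\kappa d_1/d_2$;
* $d_1=0$ when $\cos\sqrt{1+\kappa}=0$.

Section 7 proves that in these cases the corresponding lower bound is false for every family of the stated form. That section is not needed for the existence proof.

### 1.4 What is new

The proof uses the contraction principle, Cauchy's theorem, basic Fourier analysis and the intermediate value theorem. It needs no spatial dynamics, Jordan chains, normal forms, center manifolds, optimal regularity theory or diagonalization. It quotes no result about lattices or nanopterons. Three steps make it short.

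1. We subtract the two real poles from the symbol. One estimate (Lemma 1) then controls all the nonlocality.
2. We never continue the ripple to a wide complex strip, where it would grow exponentially. Only the problem with $\alpha=0$ is solved there. Comparison with that solution on a narrow strip handles all amplitudes at once.
3. Taylor's formula recovers positions from relative displacements. This is the step that [6, Question 4] identifies as an obstacle.

Several ingredients are classical. The multiplier formulation and its KdV limit follow Friesecke and Pego [8]. The core-plus-ripple ansatz and its solvability condition come from Beale [2] and Amick and Toland [1]. Selecting the phase for a given amplitude goes back to Sun [10]. Complex strips and the $\tanh$ phase function come from Sun and Shen [11] and Lombardi [9]. For the model equation, step 1 is an ordinary partial fraction expansion, as in [5].

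**Conventions.** The parameter $\varepsilon$ is always sufficiently small. Constants are uniform in $\varepsilon$, in $\alpha\in[0,1]$ and in bounded $\theta$. We write $D=-i\,d/dX$, $\hat f(K)=\int e^{-iKX}f\,dX$ and $\langle K\rangle=1+|K|$.

## 2. The lattice as KdV plus an oscillator

Put $r_j=\varepsilon^2R_j(X)$. The equation for $r_j$ obtained from (1) becomes
$$\mathcal L(\varepsilon D)R=\varepsilon^2\mathcal A(\varepsilon D)N(R), \tag{2}$$
where
$$\mathcal A(k)=\begin{pmatrix}1+w&-we^{ik}-e^{-ik}\\-e^{ik}-we^{-ik}&1+w\end{pmatrix},\qquad \mathcal L(k)=c^2k^2-\mathcal A(k)\Gamma,\qquad\Gamma=\operatorname{diag}(1,\kappa),$$
and $N_j(R)=\varepsilon^{-4}\big[F_j(\varepsilon^2R_j)-F_j'(0)\varepsilon^2R_j\big]$. On bounded subsets of $\mathbb C^2$, the map $N$ is holomorphic, $N(0)=0$, and
$$N=Q+O(\varepsilon^2)\ \text{ with all derivatives},\qquad Q(R)=(R_1^2,\beta R_2^2)^T.$$

Since $\det\mathcal A=4w\sin^2k$ and $\operatorname{tr}(\mathcal A\Gamma)=4\nu/c_*^2$, we have
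$$\det\mathcal L=4\nu k^2\Delta,\qquad(\operatorname{adj}\mathcal L)\mathcal A=4\nu k^2H, \tag{3}$$
with
$$\Delta(k)=k^2\Big(\frac{c^4}{4\nu}-h(k)\Big)-c^2\varepsilon^2,\qquad H(k)=\frac{c^2}{4\nu}\mathcal A(k)-\operatorname{sinc}^2k\;\Gamma^{-1}.$$
Thus $M:=\mathcal L^{-1}\mathcal A=H/\Delta$. A subscript $0$ on these symbols means $\varepsilon=0$.

Let $J$ exchange the two components for the mass dimer, and let $J=I$ for the spring dimer. Then $J$ commutes with $N$, and $H(-k)=\overline{H(k)}=JH(k)J$ for real $k$.

**The real poles.** We have $\Delta_0(k)=k^2(h(\omega_*)-h(k))$. Its only nonzero real zeros are $\pm\omega_*$, and $\Delta_0'(\omega_*)=\omega_*^2|h'(\omega_*)|>0$. They persist as simple real zeros $\pm\omega$ of $\Delta$, with $\omega=\omega_*+O(\varepsilon^2)$. Set
$$\Lambda=\omega/\varepsilon .$$

The matrix $H(\omega)$ is Hermitian, is singular by (3), and has diagonal entries $d_j+O(\varepsilon^2)$. Since $d_2>0$, it is positive semidefinite of rank one. In particular $d_1\ge0$. The residue of $M$ at $\omega$ is therefore $\frac12\xi\xi^*$ for some $\xi\in\mathbb C^2$, and
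$$\mathcal L(\omega)\xi=0,\qquad|\xi_j|^2=\frac{2d_j}{\omega_*^2|h'(\omega_*)|}+O(\varepsilon^2). \tag{4}$$
Because $\overline{H(\omega)}=JH(\omega)J$, we can choose the phase of $\xi$ so that $J\xi=\bar\xi$. From $Q'(\Sigma)=2aS\operatorname{diag}(\kappa,\beta)$ and $\int S=4/q_*$ we get
$$\tfrac12\int_{\mathbb R}\xi^*Q'(\Sigma)\xi\,dX=2\omega_*\theta_*+O(\varepsilon^2). \tag{5}$$

**The KdV limit.** Let $\lambda=1/(c_*^2\kappa(1+\kappa))$. Direct calculation gives
$$H_0(0)=-c_*^2\lambda\,\mathbf e\mathbf e^T,\qquad \tfrac13-h(\omega_*)=c_*^2/q_*^2,\qquad a\lambda(\beta+\kappa^3)=\tfrac32 .$$
Let $G=\frac{q_*}2e^{-q_*|X|}$, the Green function of $1+D^2/q_*^2$, and let $B_0=\lambda G\,\mathbf e\mathbf e^T$. The identity $S-S''/q_*^2=\frac32S^2$ says that
$$\Sigma=B_0*Q(\Sigma). \tag{6}$$

**The splitting.** Define a kernel $B$ by subtracting the two poles:
$$\hat B(K)=\varepsilon^2M(\varepsilon K)-\frac\varepsilon2\Big(\frac{\xi\xi^*}{K-\Lambda}-\frac{\bar\xi\xi^T}{K+\Lambda}\Big). \tag{7}$$

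**Lemma 1.** *Fix $q'\in(q,q_*)$. On $|\operatorname{Im}K|\le q'$, the function $\hat B$ is holomorphic and $|\hat B-\hat B_0|\le C\varepsilon/\langle K\rangle$. Consequently*
$$\int_{\mathbb R}e^{q|X|}\,|B-B_0|\,dX\le C\varepsilon. \tag{8}$$

*Proof.* On this strip $|1+K^2/q_*^2|\ge\langle K\rangle^2/C$. Fix a small $\delta>0$.

If $\varepsilon\langle K\rangle\le\delta$, Taylor's formula gives
$$\varepsilon^{-2}\Delta(\varepsilon K)=-c_*^2(1+K^2/q_*^2)+O(\varepsilon^2\langle K\rangle^4),\qquad H(\varepsilon K)=H_0(0)+O(\varepsilon\langle K\rangle).$$
Hence $\varepsilon^2M(\varepsilon K)=\hat B_0(K)+O(\varepsilon/\langle K\rangle)$. The pole terms in (7) are $O(\varepsilon^2)$ here, which is also $O(\varepsilon/\langle K\rangle)$.

If $\varepsilon\langle K\rangle\ge\delta$, then $k=\varepsilon K$ satisfies $|k|\ge\delta/2$ and $|\operatorname{Im}k|\le\varepsilon q'$. In this region the only poles of $M$ are $\pm\omega$, and $M=O(k^{-2})$ at infinity. So $M$ minus its two principal parts is $O(1/|k|)$, uniformly in $\varepsilon$. (Near $\pm\omega_*$, apply the maximum principle on fixed small discs.) Thus $|\hat B|\le C\varepsilon/\langle K\rangle$. Also $|\hat B_0|\le C\langle K\rangle^{-2}\le C\varepsilon/\langle K\rangle$.

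Plancherel's theorem on the lines $\operatorname{Im}K=\pm q'$ now gives $\|e^{q'|X|}(B-B_0)\|_{L^2}\le C\varepsilon$. The Cauchy–Schwarz inequality gives (8). ∎

It suffices to find bounded smooth functions $R:\mathbb R\to\mathbb R^2$ and $z:\mathbb R\to\mathbb C$, and a constant $\mu\in\mathbb R$, such that
$$R=B*N(R)+\operatorname{Re}(\xi z)+\mu\mathbf e,\qquad(D-\Lambda)z=\varepsilon\,\xi^*N(R). \tag{9}$$
To see this, note that $\mathcal L(\varepsilon K)\xi/(K-\Lambda)$ is entire by (4). The second equation therefore shows that $\mathcal L(\varepsilon D)(\xi z)$ has distributional Fourier transform
$$\varepsilon\,\frac{\mathcal L(\varepsilon K)\xi}{K-\Lambda}\,\xi^*\widehat{N(R)}.$$
Its complex conjugate accounts for the other pole in (7). Now apply $\mathcal L(\varepsilon D)$ to the first equation of (9). Since $\mathcal LM=\mathcal A$ and $\mathcal L(0)\mathbf e=0$, the result is (2).

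**Symmetry.** Call a vector function $f$ *symmetric* if it is real and $f(-X)=Jf(X)$ on $\mathbb R$. Call a scalar function $z$ *symmetric* if $z(-X)=\overline{z(X)}$ on $\mathbb R$. The kernel $B$ is real and $B(-X)=JB(X)J$. So the operations $N$, $B*$, $\xi^*$ and $z\mapsto\operatorname{Re}(\xi z)$ preserve symmetry. For symmetric $z$,
$$\operatorname{Re}(\xi z)(X)=\tfrac12\big(\xi z(X)+\bar\xi z(-X)\big),$$
and we use this formula as the definition for complex $X$.

## 3. The ripples

From now on $t$ denotes an angle. For $2\pi$-periodic $f=\sum f^{(n)}e^{int}$, we use the Banach algebra norm $\|f\|_{\rm per}=\sum e^{3|n|}|f^{(n)}|$. It controls each derivative of $f$ on $|\operatorname{Im}t|\le2$.

**Lemma 2.** *For $0\le\alpha\le1$ there are $\Omega,\mu\in\mathbb R$ and symmetric $2\pi$-periodic functions $\psi,Z$ such that $(\alpha\psi(\Omega X),\alpha Z(\Omega X),\alpha\mu)$ solves (9). The sum $\psi_1+\psi_2$ has mean zero, and*
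$$|\Omega-\Lambda|+\|\psi-\operatorname{Re}(\xi e^{it})\|_{\rm per}+\|Z-e^{it}\|_{\rm per}\le C\varepsilon .$$

*Proof.* Put $f=N(\alpha\psi)/\alpha$, with $f=0$ if $\alpha=0$. By the power series of $N$, the map $\psi\mapsto f$ has size and Lipschitz constant $O(\alpha)$ on bounded sets. System (9) holds if
$$\Omega=\Lambda+\varepsilon\xi^*f^{(1)},\qquad \psi=\sum_n\hat B(n\Omega)f^{(n)}e^{int}+\operatorname{Re}(\xi Z)+\mu\mathbf e, \tag{10}$$
where
$$Z=e^{it}+\sum_{n\ne1}\frac{\varepsilon\,\xi^*f^{(n)}}{n\Omega-\Lambda}e^{int}.$$
For symmetric $\psi$, the numbers $\xi^*f^{(n)}$ are real.

Choose $\mu$ so that the two components on the right of the $\psi$-equation have a sum of mean zero. This cancels $\hat B_0(0)f^{(0)}$, which is a multiple of $\mathbf e$. The remaining multipliers are
$$\hat B(0)-\hat B_0(0),\qquad \hat B(n\Omega)\quad(n\neq0),\qquad \frac{\varepsilon}{n\Omega-\Lambda}\quad(n\ne1).$$
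Lemma 1 and Cauchy's estimate give $|\hat B|+|\hat B'|\le C/\langle K\rangle$ on $\mathbb R$. So for $|\Omega-\Lambda|\le1$, these multipliers and their $\Omega$-derivatives are $O(\varepsilon)$, uniformly in $n$.

Consider the closed unit ball about $(\Lambda,\operatorname{Re}(\xi e^{it}))$, with $\Omega$ real and $\psi$ symmetric. The right side of (10) maps it to within $O(\varepsilon)$ of its center, with Lipschitz constant $O(\varepsilon)$. The contraction principle finishes the proof. ∎

Set $\tilde\varphi(X)=\psi(\Omega X)$. By (4), this proves the assertions about $\tilde\varphi$ and $\Omega$ in part (a).

## 4. Two linear lemmas

Fix $b_0$ with $A_\infty/\omega_*<b_0<\pi/q_*$. For $0<b\le b_0$, let $E_b$ be the real Banach space of symmetric holomorphic functions on $|\operatorname{Im}X|<b$, scalar or vector valued, with
$$\|f\|_b=\sup e^{q|\operatorname{Re}X|}|f(X)|<\infty .$$
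The functions $S$ and $\tau$ are holomorphic for $|\operatorname{Im}X|<\pi/q_*$. On $E_b$, convolution with $B_0$ is bounded, and convolution with $B-B_0$ has norm $O(\varepsilon)$ by (8). All constants below are independent of $b$.

**Lemma 3 (the oscillator).** *For scalar $g\in E_b$, the number $\hat g(\Lambda)$ is real and*
$$|\hat g(\Lambda)|\le Ce^{-b\Lambda}\|g\|_b. \tag{11}$$
*There is a linear operator $\mathcal I$ on $E_b$, of norm at most $C$ and given by a formula independent of $b$, such that $(D-\Lambda)\mathcal Ig=g$ whenever $\hat g(\Lambda)=0$.*

*Proof.* Symmetry makes $\hat g(\Lambda)$ real. Moving the line of integration toward $\operatorname{Im}X=-b$ gives (11). Define
$$\begin{aligned}
\mathcal Ig(X)&=i\int_0^\infty e^{i\Lambda s}g(X-s)\,ds-\tfrac i2\hat g(\Lambda)e^{i\Lambda X}(1+\tau(X))\\
&=-i\int_0^\infty e^{-i\Lambda s}g(X+s)\,ds+\tfrac i2\hat g(\Lambda)e^{i\Lambda X}(1-\tau(X)).
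\end{aligned}$$
By (11), $|\hat g(\Lambda)e^{i\Lambda X}|\le C\|g\|_b$ on the strip. The first formula then gives the required bound for $\operatorname{Re}X\le0$, and the second gives it for $\operatorname{Re}X\ge0$. Comparing the two formulas shows that $\mathcal Ig$ is symmetric. Finally, $(D-\Lambda)\mathcal Ig=g-\frac12\hat g(\Lambda)e^{i\Lambda X}\tau'$. ∎

**Lemma 4 (linearized KdV).** *The operator $\mathcal Kv=v-B_0*(Q'(\Sigma)v)$ is invertible on $E_b$, and $\|\mathcal K^{-1}\|\le C$.*

*Proof.* The equation $\mathcal Kv=f$ means that $v=f+y\mathbf e$, where $y\in E_b$ is even and
$$y-y''/q_*^2-3Sy=g,\qquad g:=\lambda\,\mathbf e^TQ'(\Sigma)f .$$
Here $g$ is even. One homogeneous solution is the odd function $y_1=S'$. Let $y_2$ be the even homogeneous solution with $y_1y_2'-y_1'y_2=q_*^2$.

For $\operatorname{Re}X\ge1$ in the strip, $|y_1|\asymp e^{-q_*\operatorname{Re}X}$ and $(y_2/y_1)'=q_*^2/y_1^2$. So $|y_2|\le Ce^{q_*|\operatorname{Re}X|}$, and $y_2$ is unbounded on $\mathbb R$. The latter gives uniqueness. For existence take
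$$y=y_1\int_0^Xy_2g+y_2\int_X^{X+\infty}y_1g .$$
This solves the equation, and it is even because $y'(0)=0$. Since $q<q_*$, the bounds on $y_1,y_2$ give $|y|\le C\|g\|_be^{-q\operatorname{Re}X}$ for $\operatorname{Re}X\ge0$. ∎

## 5. The nanopteron

Take $\psi,Z,f,\Omega,\mu$ from Lemma 2 and its proof. For $|\theta-\theta_*|\le1$ put
$$t(X)=\Omega T(X),\qquad P(X)=\alpha\psi(t(X)).$$
Substitute $R=P+v$, $z=\alpha Z(t(X))+\varepsilon\zeta$ and the constant $\alpha\mu$ into (9). Subtract the equations for the periodic solution, evaluated at the angle $t(X)$. The result is
$$v=B*W(v)+\varepsilon\operatorname{Re}(\xi\zeta)+\rho,\qquad(D-\Lambda)\zeta=g(v),$$
where
$$\begin{aligned}
W(v)&=N(P+v)-N(P),\\
g(v)&=\xi^*W(v)+i\alpha\theta\,\varepsilon\Omega\,\tau'\,Z'(t(X)),\\
\rho(X)&=\alpha\int B(s)\big[f(t(X-s))-f(t(X)-\Omega s)\big]\,ds .
\end{aligned}$$
By Lemma 3, it is enough to solve the two equations
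$$v=\mathcal F_\alpha(v):=B*W(v)+\varepsilon\operatorname{Re}\big(\xi\,\mathcal Ig(v)\big)+\rho,\qquad\widehat{g(v)}(\Lambda)=0. \tag{12}$$

We solve the first equation in two settings.

* **Wide strip:** $\alpha=0$ and $b=b_0$. Here $P=\rho=0$, and $\theta$ does not appear.
* **Narrow strip:** $0\le\alpha\le A_1$ and $b=1/\Lambda$.

On the narrow strip, $|\operatorname{Im}t(X)|\le2$ and $|t(X)-\Lambda X|\le C\varepsilon\langle X\rangle$. Lemma 2 therefore gives $|P|\le C\alpha$ and
$$P=\alpha\operatorname{Re}(\xi e^{i\Lambda X})+O(\alpha\varepsilon\langle X\rangle),\qquad Z'(t(X))=ie^{i\Lambda X}+O(\varepsilon\langle X\rangle). \tag{13}$$
The two arguments of $f$ in $\rho$ differ by
$$\varepsilon^2\Omega\theta\,\big(\tau(X-s)-\tau(X)\big)=O\big(\varepsilon e^{q|s|}e^{-q|\operatorname{Re}X|}\big),$$
so $\|\rho\|_b\le C\alpha\varepsilon$. In both settings, then, $\mathcal F_\alpha$ maps the unit ball about $\Sigma$ in $E_b$ into $E_b$. It depends continuously on $\theta$.

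### Step 1. The contraction

On that ball, $N'(P+v)=Q'(\Sigma)+O(\|v-\Sigma\|_b+\alpha+\varepsilon^2)$ uniformly on the strip. By (8) and Lemma 3,
$$\|\mathcal F_\alpha'(v)-(I-\mathcal K)\|\le C(\|v-\Sigma\|_b+\alpha+\varepsilon).$$
Fix $r>0$ and $A_1\in(0,1]$ small. By Lemma 4, the map
$$v\mapsto v+\mathcal K^{-1}(\mathcal F_\alpha(v)-v)$$
has Lipschitz constant at most $\frac12$ on $\|v-\Sigma\|_b\le r$. Iterating it gives the following statement in both settings.

> $(*)$ If $u-\Sigma$ and $\mathcal F_\alpha(u)-u$ are $O(\varepsilon)$ in $E_b$, then $\mathcal F_\alpha$ has a unique fixed point $v$ in this ball, and $\|v-u\|_b\le C\|\mathcal F_\alpha(u)-u\|_b$.

### Step 2. The wide strip

By (6) and (8), $\|\mathcal F_0(\Sigma)-\Sigma\|_{b_0}\le C\varepsilon$. So $(*)$ gives a fixed point $v_0$ of $\mathcal F_0$. Using (11), we have
$$\|v_0-\Sigma\|_{b_0}\le C\varepsilon,\qquad\big|\xi^*\widehat{N(v_0)}(\Lambda)\big|\le Ce^{-b_0\Lambda}. \tag{14}$$

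### Step 3. The narrow strip

Error terms for functions are now measured in $E_{1/\Lambda}$. We have
$$W(v_0)-N(v_0)=\int_0^1\!\!\int_0^1N''(sP+s'v_0)[P,v_0]\,ds\,ds'=Q'(\Sigma)P+O(\alpha\varepsilon).$$
Since $q<q_*$, the decay of $S$ absorbs the factor $\langle X\rangle$ in (13). Hence
$$W(v_0)=N(v_0)+\alpha U+O(\alpha\varepsilon),\qquad U:=Q'(\Sigma)\operatorname{Re}(\xi e^{i\Lambda X}). \tag{15}$$

The function $U$ is a combination of $Se^{\pm i\Lambda X}$ with bounded coefficients. Integration by parts gives
$$G*(Se^{\pm i\Lambda X})=\frac{G'*(Se^{\pm i\Lambda X})-G*(S'e^{\pm i\Lambda X})}{\pm i\Lambda}=O(\varepsilon).$$
Together with (8), this yields $B*U=O(\varepsilon)$. Also $g(v_0)-\xi^*N(v_0)=O(\alpha)$ and $\rho=O(\alpha\varepsilon)$. Therefore
$$\mathcal F_\alpha(v_0)-v_0=\mathcal F_\alpha(v_0)-\mathcal F_0(v_0)=O(\alpha\varepsilon).$$
By $(*)$, $\mathcal F_\alpha$ has a fixed point
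$$v=v_0+O(\alpha\varepsilon). \tag{16}$$
It depends continuously on $\theta$, because the contraction is uniform.

### Step 4. The phase

By (13), (15), (16) and $\varepsilon\Omega=\omega_*+O(\varepsilon^2)$,
$$g(v)=\xi^*N(v_0)+\alpha\big[\xi^*U-\omega_*\theta\,\tau'e^{i\Lambda X}\big]+O(\alpha\varepsilon).$$
Take the Fourier transform at $\Lambda$. From (5) and $\hat S(2\Lambda)=O(\varepsilon)$ we get $\xi^*\hat U(\Lambda)=2\omega_*\theta_*+O(\varepsilon)$. Since $\int\tau'=2$, the bound (14) gives
$$\widehat{g(v)}(\Lambda)=2\alpha\omega_*(\theta_*-\theta)+O\big(\alpha\varepsilon+e^{-b_0\Lambda}\big). \tag{17}$$

Now suppose $\alpha\ge A_0\varepsilon e^{-A_\infty/\varepsilon}$. Because $b_0\omega_*>A_\infty$, we have $e^{-b_0\Lambda}\le\alpha\varepsilon$ for small $\varepsilon$. The left side of (17) is real and continuous in $\theta$. By the intermediate value theorem, it vanishes at some $\theta=\theta_*+O(\varepsilon)$.

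Both equations in (12) now hold. So
$$R=\Sigma+\alpha\,\tilde\varphi\circ T+\varepsilon\tilde\eta,\qquad\tilde\eta:=(v-\Sigma)/\varepsilon,$$
solves (2). By (14) and (16), $\|\tilde\eta\|_{1/\Lambda}\le C$. In particular $\tilde\eta$ is real analytic and has the decay required in part (b).

## 6. Positions

Let $x=X/\varepsilon$. Given a bounded real analytic solution $R$ of (2), put $\varrho(x)=\varepsilon^2R(\varepsilon x)$, $\sigma_j=F_j(\varrho_j)$ and
$$\mathfrak a_1(x)=c^{-2}\big[\sigma_1(x)-\sigma_2(x-1)\big],\qquad \mathfrak a_2(x)=wc^{-2}\big[\sigma_2(x)-\sigma_1(x-1)\big].$$
Equation (2) says that $\varrho_j''=\mathfrak a_{j+1}(\cdot+1)-\mathfrak a_j$. To solve (1) by $u_j=p_j(x)$, we need
$$p_j''=\mathfrak a_j,\qquad\varrho_j=p_{j+1}(\cdot+1)-p_j. \tag{18}$$

**Existence.** Choose $p_1$ with $p_1''=\mathfrak a_1$, and set $p_2=p_1(\cdot+1)-\varrho_2$. Then $p_2''=\mathfrak a_2$, and the remaining defect $\ell=p_2(\cdot+1)-p_1-\varrho_1$ is affine. For both $j$ we have $p_j(x+2)-p_j(x)=\ell(x)+O(1)$. But
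$$(p_1+p_2/w)'=\text{const}+c^{-2}\int_{x-1}^x(\sigma_1+\sigma_2)$$
is bounded, so $\ell$ is constant. Subtracting $\ell x/2$ from $p_1$, and redefining $p_2$ accordingly, gives a real analytic solution of (18).

Now apply Taylor's formula to the identity $p_1(x+1)-p_1(x-1)=\varrho_1(x-1)+\varrho_2(x)$. This gives
$$2p_1'(x)=\varrho_1(x-1)+\varrho_2(x)-\int_0^1(1-s)\big[\mathfrak a_1(x+s)-\mathfrak a_1(x-s)\big]\,ds. \tag{19}$$

**The ripple.** Mark the quantities belonging to $R=\alpha\tilde\varphi$ with a circle. For them, the right side of (19) is $O(\alpha\varepsilon^2)$ and has period $2\pi/(\varepsilon\Omega)$. It has mean zero because $\psi_1+\psi_2$ does. If we normalize $p_1^\circ(0)=0$, then $p^\circ$ is periodic and $O(\alpha\varepsilon^2)$. Define $\varphi$ by $p^\circ(x)=\alpha\varepsilon^2\varphi(\varepsilon x)$, with $\varphi=0$ if $\alpha=0$. This completes part (a).

**The front.** For the nanopteron, put $\tilde x=T(X)/\varepsilon=x+\varepsilon\theta\tau(X)$. Then $d\tilde x/dx=1+O(\varepsilon^2e^{-q|X|})$. For $|s|\le2$,
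$$\begin{aligned}
\varrho(x+s)&=\varrho^\circ(\tilde x+s)+\varepsilon^2\Sigma(X)+O(\varepsilon^3e^{-q|X|}),\\
\sigma(x+s)&=\sigma^\circ(\tilde x+s)+\varepsilon^2\Gamma\Sigma(X)+O(\varepsilon^3e^{-q|X|}).
\end{aligned}$$
Insert these into (19). Terms independent of $s$ cancel in the integral, so
$$p_1'(x)=(p_1^\circ)'(\tilde x)+\tfrac12(1+\kappa)a\varepsilon^2S(X)+O(\varepsilon^3e^{-q|X|}).$$
Since $\tau'=q_*S/2$, the function
$$Y(X)=\varepsilon^{-2}\Big[p_1(x)-p_1^\circ(\tilde x)-\varepsilon\frac{(1+\kappa)a}{q_*}\tau(X)\Big]$$
satisfies $Y'=O(e^{-q|X|})$.

Add a constant to $p_1$ and $p_2$ so that the limits of $Y$ at $\pm\infty$ are opposite, say $\pm L$. Then $|L|\le C$ and $\eta_1:=Y-L\tau=O(e^{-q|X|})$. This is the required form for $p_1$.

Finally, $p_2(x)=p_1(x+1)-\varrho_2(x)$ and $p_2^\circ(\tilde x)=p_1^\circ(\tilde x+1)-\varrho_2^\circ(\tilde x)$. Hence
$$p_2(x)-p_2^\circ(\tilde x)=p_1(x)-p_1^\circ(\tilde x)+O(\varepsilon^2e^{-q|X|}).$$
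So $p_2$ has the same form, with the same $L$. **The theorem is proved.** ∎

## 7. The exceptional spring dimers

This section justifies the claims made in §1.3. Let $w=1$, so that $0\le d_1<d_2$.

The number $\theta_*$ has the sign of $(\beta+\kappa d_1/d_2)/(\beta+\kappa^3)$. So $\theta_*\le0$ exactly on the nonempty interval $-\kappa^3<\beta\le-\kappa d_1/d_2$.

If $d_1=0$, the off-diagonal entries of the singular Hermitian matrix $H_0(\omega_*)$ vanish. Then $\cos\omega_*=0$, and $d_1=0$ gives $\omega_*^2=1+\kappa$. Conversely, if $\cos\sqrt{1+\kappa}=0$, then $h(\sqrt{1+\kappa})=\kappa/(1+\kappa)^2$. Hence $\omega_*=\sqrt{1+\kappa}$ and $d_1=0$.

Even when $d_1=0$, our $\tilde\varphi_1$ is not identically zero if $A_1$ is small. Suppose it were, and consider $\mathcal L(k)\psi^{(1)}=\varepsilon^2\mathcal A(k)f^{(1)}$ at $k=\varepsilon\Omega$. The first row forces $\cos k=0$, so $k=\omega_*$. The second row gives $c^2\omega_*^2-2\kappa=O(\alpha\varepsilon^2)$. But the left side equals $2\kappa c^2\varepsilon^2$, a contradiction.

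The next proposition shows that no other construction can restore the two uniform lower bounds. It applies to any family as in [6, Theorem 2(iii)–(iv)], by taking $\Phi=A_1\tilde\varphi$ at $\alpha=A_1$.

**Proposition.** *Along a sequence $\varepsilon\to0$, let $\Phi$ and $R=\Sigma+\Phi\circ T+\varepsilon\tilde\eta$ be real solutions of (2), with $|\theta|\le C$ and $|\tilde\eta|\le Ce^{-q|X|}$. Suppose that $\Phi$ has a period $\asymp\varepsilon$ and that $\sup|\Phi|\asymp1$. Then $\theta\to\theta_*$. If $d_1=0$, then also $\sup|\Phi_1|\to0$.*

*Proof.* We may pass to subsequences freely. Write $\Phi=\sum\Phi^{(k)}e^{ikX/\varepsilon}$, where $k$ runs over a lattice of spacing $\asymp1$. Then $\mathcal L(k)\Phi^{(k)}=\varepsilon^2\mathcal A(k)N(\Phi)^{(k)}$. Let $k_1$ be a positive lattice point nearest to $\omega$. At lattice points other than $0,\pm k_1$ we have $|M(k)|\le C/k^2$. Hence, uniformly in $X$,
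$$\Phi=\Phi^{(0)}+2\operatorname{Re}\big(\Phi^{(k_1)}e^{ik_1X/\varepsilon}\big)+O(\varepsilon^2).$$
Since $\mathcal L(0)\Phi^{(0)}=O(\varepsilon^2)$, we may assume that $\Phi^{(0)}\to\mu\mathbf e$. We may also assume that $\Phi^{(k_1)}\to\chi$, $\xi\to\xi_\infty$ and $\theta\to\theta_\infty$.

We have $R-\Phi=\Sigma+\varepsilon V$, where
$$V=\tilde\eta+2\theta\tau\operatorname{Re}\big(ik_1\Phi^{(k_1)}e^{ik_1X/\varepsilon}\big)+O(\varepsilon)$$
is uniformly bounded. Subtract the equations for $R$ and $\Phi$ and use (3):
$$\varepsilon^{-2}D^2\Delta(\varepsilon D)(\Sigma+\varepsilon V)=D^2H(\varepsilon D)\big[Q(\Sigma)+Q'(\Sigma)\Phi+O(\varepsilon)\big]. \tag{20}$$
We take two limits of (20) in the sense of tempered distributions.

First let $\varepsilon\to0$ directly. Then $\varepsilon^{-2}\Delta(\varepsilon D)\to-c_*^2(1+D^2/q_*^2)$ and $\Phi\rightharpoonup\mu\mathbf e$. By (6), all that remains is $\mu(\beta+\kappa^3)S''=0$. Thus $\mu=0$, and so $\chi\ne0$.

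The relation $\mathcal L(k_1)\Phi^{(k_1)}=O(\varepsilon^2)$ now forces $k_1=\omega+O(\varepsilon^2)$ and $\mathcal L_0(\omega_*)\chi=0$. Since $\omega_*$ is a simple zero of $\det\mathcal L_0$, the vector $\chi$ is a multiple of $\xi_\infty$. If $d_1=0$, then (4) gives $\chi_1=0$, so $\sup|\Phi_1|\to0$.

Next multiply (20) by $e^{-i\Lambda X}$, which replaces $\varepsilon D$ by $\omega+\varepsilon D$, and divide by $\Lambda^2$. We have
$$\varepsilon^{-1}\Delta(\omega+\varepsilon D)\to\Delta_0'(\omega_*)D,\qquad e^{-i\Lambda X}\Sigma/\varepsilon\rightharpoonup0,\qquad e^{-i\Lambda X}V\rightharpoonup y+i\omega_*\theta_\infty\tau\chi,$$
where $y$ is a weak limit of $e^{-i\Lambda X}\tilde\eta$, so $|y|\le Ce^{-q|X|}$. The limit equation is
$$Dy+\omega_*\theta_\infty\tau'\chi=\tfrac12\xi_\infty\xi_\infty^*Q'(\Sigma)\chi .$$
Integrating over $\mathbb R$ and using (5) gives $2\omega_*\theta_\infty\chi=2\omega_*\theta_*\chi$. Hence $\theta_\infty=\theta_*$. ∎

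## References

1. C. J. Amick and J. F. Toland, *Solitary waves with surface tension I: Trajectories homoclinic to periodic orbits in four dimensions*, Arch. Rational Mech. Anal. 118 (1992), 37–69.
2. J. T. Beale, *Exact solitary water waves with capillary ripples at infinity*, Comm. Pure Appl. Math. 44 (1991), 211–257.
3. S. Deng and S.-M. Sun, *Existence of generalized solitary waves for a diatomic Fermi–Pasta–Ulam–Tsingou lattice*, arXiv:2408.02017.
4. T. E. Faver, *Nanopteron-stegoton traveling waves in spring dimer Fermi–Pasta–Ulam–Tsingou lattices*, Quart. Appl. Math. 78 (2020), 363–429.
5. T. E. Faver, *Phase-shifted nanopteron solutions to a singularly perturbed Korteweg–de Vries equation*, arXiv:2608.19097.
6. T. E. Faver and H. J. Hupkes, *Mass and spring dimer Fermi–Pasta–Ulam–Tsingou nanopterons with exponentially small, nonvanishing ripples*, Stud. Appl. Math. 150 (2023); arXiv:2207.05121.
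7. T. E. Faver and J. D. Wright, *Exact diatomic Fermi–Pasta–Ulam–Tsingou solitary waves with optical band ripples at infinity*, SIAM J. Math. Anal. 50 (2018), 182–250.
8. G. Friesecke and R. L. Pego, *Solitary waves on FPU lattices: I. Qualitative properties, renormalization and continuum limit*, Nonlinearity 12 (1999), 1601–1627.
9. E. Lombardi, *Oscillatory Integrals and Phenomena Beyond all Algebraic Orders*, Lecture Notes in Mathematics 1741, Springer, 2000.
10. S.-M. Sun, *Existence of a generalized solitary wave solution for water with positive Bond number less than 1/3*, J. Math. Anal. Appl. 156 (1991), 471–504.
11. S.-M. Sun and M. C. Shen, *Exponentially small estimate for a generalized solitary wave solution to the perturbed K-dV equation*, Nonlinear Anal. 23 (1994), 545–564.
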